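\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Exact constraints on the critical line of the superfluid-Bose glass transition in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu, Zapf and Roscilde (arXiv:1403.6059) found numerically that a nearly constant density does not restore the relation $\phi=\nu z$ at the three-dimensional superfluid-Bose glass transition. They ascribed their exponent $\phi\approx1.1$ to an anomaly confined to finite temperature. Here we treat the same two Hamiltonians analytically, with no scaling Ansatz. For every realization of the disorder, we prove that heating to a temperature $T$ displaces the density curve by at most $8T\ln(22/\eta)$ in chemical potential, up to an error $\eta$ in density. For any $\phi>1$, the density on the critical line is therefore asymptotically that of the ground state. It follows that the power laws reported for Br-doped DTN are either transient or belong to an incompressible quantum critical point, so that a purely finite-temperature anomaly cannot produce them. For hardcore bosons we also prove that fixing the density cannot renormalize an exponent $\phi>1$, and we obtain a sharp bound on thermal effects in finite samples.
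\end{abstract}
\maketitle

\section{Introduction}

In a Comment \cite{YZR} on the work of Yao et al. \cite{Yao}, Yu, Zapf and Roscilde (hereafter YZR) discussed the law $T_c\sim\delta^\phi$ for the critical temperature at a distance $\delta$ from the superfluid-Bose glass quantum critical point (QCP) in $d=3$. Scaling theory \cite{Fisher} gives $\phi=\nu z$ and $z=d$, so that $\nu\ge2/d$ \cite{Chayes} implies $\phi\ge2$. Quantum Monte Carlo gives two different answers:
\begin{itemize}
\item protocol (1), a scan of the chemical potential or magnetic field, gives $\phi\approx1.1$--$1.2$ \cite{Nature,PRB,Yao};
\item protocol (2), a scan of the disorder strength at half filling, gives $\phi=2.7(2)$ \cite{Yao}.
\end{itemize}
Yao et al. regard the first value as transient. They require that the density $n$ stay close to its critical value, $\epsilon_n=|n/n_c-1|\ll1$ (the \emph{density criterion}). YZR replied that their data for a model of the magnet Br-DTN meet this requirement and still give the small exponent. Following Ref.~\onlinecite{PRB}, they proposed that scaling is conventional at $T=0$ and fails only at $T>0$.

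The question has remained open. A later study of Br-DTN determined the $T=0$ exponents but left $\phi$ aside \cite{Dupont}, and simulations of a diluted Heisenberg antiferromagnet again gave $\phi\approx1.1$ \cite{Diluted}. A crossover between the two values has been proposed on the basis of hydrodynamic and scaling assumptions \cite{Syro}. To our knowledge, no constraint on the disputed critical line has been derived from the Hamiltonians themselves.

\medskip
In this paper we establish the following results.
\begin{enumerate}
\item In both models considered by YZR, the ground-state equation of state determines the one at temperature $T$, with a resolution in chemical potential of order $T$ up to a logarithm (Theorem 1).

\item To leading order, $\epsilon_n$ is the same function of $\delta$ for every $\phi>1$. This gives an exact form to the objection of YZR against the density criterion. It also yields a test that fitted exponents must pass: if $n-n_c\sim T_c^{x_m}$ on the critical line of a compressible QCP, then $x_m\phi=1$. The Br-DTN data fail this test at both critical fields.

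\item For hardcore bosons, an exponent $\phi>1$ is the same whether the density or the chemical potential is controlled.

\item The pressure of hardcore bosons is bounded by that of free fermions with the same ground-state equation of state (Theorem 2). This identifies a temperature below which a finite sample is essentially in its ground state, and cannot reveal $\phi$.
\end{enumerate}
We do not compute $\phi$, and we do not prove that $\phi\ge2$. All numerical values below are quoted from earlier work.

\section{The two models and their equation of state}

\subsection{Hardcore bosons}

The model of Yao et al. is
\begin{equation}
{\cal H}=-t\sum_{\langle ij\rangle}(b_i^\dagger b_j+{\rm h.c.})-\sum_i\mu_in_i ,
\label{e.hc}
\end{equation}
with $t>0$ and independent $\mu_i$, uniform in $[\mu-\Delta,\mu+\Delta]$. We write $V$ for the number of sites, $N$ for the particle number and $n(\mu,T)=\langle N\rangle/V$. The pressure is $p(\mu,T)=(T/V)\ln\Tr e^{-{\cal H}/T}$, with $k_B=1$. Values at $T=0$ are defined as limits.

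\subsection{Doped antiferromagnets}

The model of Br-DTN is a special case of
\begin{equation}
{\cal H}=\sum_{\langle ij\rangle}J_{ij}\,{\bm S}_i\cdot{\bm S}_j+\sum_iD_i(S_i^z)^2-\mu\sum_iS_i^z ,
\label{e.spin}
\end{equation}
with $S=1$ or $1/2$ on a bipartite graph, arbitrary $J_{ij},D_i\ge0$, and $\mu=g\mu_BH$. This family includes the site-diluted magnets of Refs.~\onlinecite{PRB,Diluted}. Here $N=\sum_i(S_i^z+S)$, so $n$ is the magnetization $m$ up to a constant.

We represent each $S=1$ spin by the triplet of two spins $1/2$, and rotate one sublattice by $\pi$ around the $z$ axis. Both models then act on $M\le2V$ hardcore modes $b_\alpha$, and every bond becomes a sum of terms
\begin{equation}
{\cal H}_{\alpha\gamma}=-t(b_\alpha^\dagger b_\gamma+{\rm h.c.})+U(n_\alpha-\tfrac12)(n_\gamma-\tfrac12)
\label{e.bond}
\end{equation}
with $|U|\le2t$. Indeed $U=0$ for Eq.~\eqref{e.hc}, and $U=2t=J_{ij}$ for Eq.~\eqref{e.spin}. We call ${\cal P}$ the projector onto the physical space, which is the product of the triplet projectors for $S=1$ and the identity otherwise.

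\subsection{Thermal displacement of the density curve}

\noindent{\bf Theorem 1.} \emph{For every finite sample of either model, every $\mu$, $T>0$ and $0<\eta\le1$,}
\begin{equation}
n(\mu-w,0)-\eta\;\le\;n(\mu,T)\;\le\;n(\mu+w,0)+\eta ,
\label{e.main}
\end{equation}
\emph{where $w=8T\ln(22/\eta)$.}

\medskip
The constants do not depend on the couplings, the size or the dimension, so Eq.~\eqref{e.main} survives the disorder average. The proof gives a slightly smaller $w$. By convexity of $p$, the inequality therefore also holds in the thermodynamic limit, for any $n$ between the one-sided derivatives of $p$.

The form of $w$ is optimal up to constants, since an isolated site requires $w\ge T\ln(1/\eta-1)$. For comparison, the elementary entropy bound $0\le p(\mu,T)-p(\mu,0)\le T\ln3$ gives Eq.~\eqref{e.main} only with $w=T\ln3/\eta$. That estimate resolves a distance $\delta$ from a compressible QCP only if $T\ll\delta^2$, so it says nothing when $\phi\le2$.

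\section{Imaginary-time analysis of the density}

To prove Theorem 1 we cut the imaginary-time axis into pieces of equal length, by applying pulses of a symmetry-breaking field. Once the cuts are complete, the density no longer depends on the number of pieces, and hence on the temperature. We will show that the cutting moves the density curve at a bounded speed.

\subsection{A correlation inequality}

This step uses established tools. They come from the Lee-Yang theory of quantum spins \cite{LY}, in the formulation by stable polynomials \cite{BB,Wagner}. The same tools have recently been used to bound spectral gaps in a symmetry-breaking field \cite{Gap}.

We call a polynomial \emph{stable} if it is identically zero, or has no zeros when all its variables have positive imaginary part. Stability is preserved by products, identification of variables, differentiation, setting a variable to a real value, and limits at bounded degree \cite{Wagner}. We call a real matrix $A$ stable if its symbol
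\begin{equation}
G_A(u,v)=\sum_{I,I'}\langle I|A|I'\rangle\prod_{\alpha\in I}u_\alpha\prod_{\alpha\notin I'}v_\alpha
\end{equation}
is stable, where $I,I'$ are sets of occupied modes. Let $\Sigma=\sum_\alpha b_\alpha$ and $X=\Sigma+\Sigma^\dagger$. Both commute with ${\cal P}$.

\medskip
\noindent{\bf Lemma 1.} \emph{All products of the matrices $e^{-\tau{\cal H}}{\cal P}$ and $e^{aX}$, with $\tau,a\ge0$, are stable. If $A$ and $A'$ are stable, then}
\begin{equation}
\Tr(\Sigma A\Sigma A')\,\Tr(AA')\le\Tr(\Sigma AA')\,\Tr(A\Sigma A').
\label{e.neg}
\end{equation}

\noindent\emph{Proof.} Suppose that $P_0+P_1u+P_2v+P_3uv$ is stable, where the $P_j$ depend on other variables. Setting $v=u$ and differentiating at $u=0$ shows that $P_1+P_2$ is stable. Apply this contraction to all pairs $(v'_\alpha,u'_\alpha)$ in $G_A(u,v')G_{A'}(u',v)$. The result is $G_{AA'}(u,v)$. Applied to all pairs $(u_\alpha,v_\alpha)$ in $G_A$, it gives $\Tr A$. Thus matrix products and traces preserve stability, also when further variables are present. Tensor products do so too, since their symbols multiply.

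On one mode, $e^{cn}$ has the stable symbol $e^cu+v$. The symbol of $e^{a(b+b^\dagger)}$ vanishes only at
\[
v=-\frac{u\cosh a+\sinh a}{u\sinh a+\cosh a},
\]
which lies in the lower half-plane when $u$ lies in the upper one. It is therefore stable.

Next consider a two-mode matrix with diagonal element $r_0$ on $|00\rangle$ and $|11\rangle$, diagonal element $r_1$ on $|01\rangle$ and $|10\rangle$, and hopping element $r_2$, all positive. Its symbol is the quadratic form
\begin{align*}
Q={}&r_0(u_1u_2+v_1v_2)+r_1(u_1v_2+u_2v_1)\\
&+r_2(u_1v_1+u_2v_2).
\end{align*}
The eigenvalues of $2Q$ are $r_0+r_1+r_2$, $r_0-r_1-r_2$, $r_1-r_0-r_2$ and $r_2-r_0-r_1$. If the $r_j$ obey the triangle inequalities, exactly one eigenvalue is positive, and then $Q$ is stable \cite{COSW}. Indeed, a zero $\xi+i\zeta$ with all $\zeta_j>0$ would give $Q(\xi)=Q(\zeta)>0$ with $\xi$ and $\zeta$ orthogonal under $Q$, so that $Q$ would be positive on a plane.

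For $e^{-\theta{\cal H}_{\alpha\gamma}}$ the weights are proportional to $(e^{-\theta U/2},\cosh\theta t,\sinh\theta t)$. They form a triangle because $|U|\le2t$. For $e^{-\theta D_i(S_i^z)^2}$ times the triplet projector they are $(e^{-\theta D_i},\frac12,\frac12)$, which form a triangle because $D_i\ge0$. The Trotter formula now shows that the exponential of the total exchange term is stable. That term commutes with ${\cal P}$, so a second use of the formula gives the stability of $e^{-\tau{\cal H}}{\cal P}$.

Finally, the one-mode symbol of $1+\zeta b$ is $u+v+\zeta$, which is stable in all three variables. Hence
\begin{multline*}
\Tr[(1+\zeta b_\alpha)A(1+\zeta'b_\gamma)A']\\
=f_{00}+f_{10}\zeta+f_{01}\zeta'+f_{11}\zeta\zeta'
\end{multline*}
is real and stable. This forces $f_{00}f_{11}\le f_{10}f_{01}$. Otherwise the zero $\zeta'=-(f_{00}+f_{10}\zeta)/(f_{01}+f_{11}\zeta)$ would lie in the upper half-plane together with $\zeta$. Summing over $\alpha$ and $\gamma$ gives Eq.~\eqref{e.neg}. $\square$

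\subsection{Cutting the imaginary-time axis}

Set $\tau=1/(2T)$, $x=\tau\mu$ and $K=e^{-\tau{\cal H}}{\cal P}$. For an integer $k\ge2$ and $a\ge0$ define
\begin{equation}
F_k(a,x)=\frac1k\ln\Tr\big(K^{1/2}e^{aX}K^{1/2}\big)^k
\end{equation}
and $N_k=\partial_xF_k$. Without pulses we recover the thermal density, $N_k(0,x)=Vn(\mu,2T/k)$.

\medskip
\noindent{\bf Lemma 2.} \emph{For every $k\ge2$,}
\begin{equation}
\sinh a\;|\partial_aN_k|\le2\,\partial_xN_k .
\label{e.speed}
\end{equation}

\noindent\emph{Proof.} Let $W=e^{-F_k/2}e^{aX/2}K^{1/2}$ and $B=W^TW$. Then $\Tr B^k=1$ and $N_k=\Tr(NB^k)$. On the physical space choose a real eigenbasis of $B$, with eigenvalues $\lambda_p>0$. Put $\hat N=N-N_k$, $\dot B=\partial_aB$, and
\[
h_{pq}=\sum_{j=0}^{k-1}\lambda_p^j\lambda_q^{k-1-j},\qquad
h'_{pq}=\sum_{j=0}^{k-2}\lambda_p^j\lambda_q^{k-2-j}.
\]
Since $\partial_xB=(\hat NB+B\hat N)/2$, we have
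\begin{align}
2\,\partial_xN_k&=\sum_{pq}\hat N_{pq}^2\,(\lambda_p+\lambda_q)h_{pq}\ \ge0,\label{e.dx}\\
\partial_aN_k&=\sum_{pq}\hat N_{pq}\dot B_{pq}\,h_{pq}.
\end{align}
Term by term, $h_{pq}\le(\lambda_p+\lambda_q)h'_{pq}$. The Cauchy-Schwarz inequality then gives
\begin{equation}
(\partial_aN_k)^2\le2\,\partial_xN_k\sum_{pq}\dot B_{pq}^2\,h'_{pq}.
\label{e.cs}
\end{equation}

To bound the last sum, let $E=W^T(\Sigma-\sigma)W$ with $\sigma=\Tr[\Sigma(WW^T)^k]=\frac12\partial_aF_k$. Then $\dot B=E+E^T$. On a single mode, $b^\dagger-b$ anticommutes with $X_1=b+b^\dagger$, and so
\[
[b^\dagger b,e^{aX_1}]=\sinh a\;e^{aX_1/2}(b^\dagger-b)\,e^{aX_1/2}.
\]
Together with $[N,K]=0$, this gives the Ward identity
\begin{equation}
[N,B]=\sinh a\;(E^T-E).
\label{e.ward}
\end{equation}
For $0\le j\le k-2$, apply Lemma 1 to $A=(WW^T)^{j+1}$ and $A'=(WW^T)^{k-1-j}$. It states that $\Tr(EB^jEB^{k-2-j})\le0$. Summing over $j$ gives $\sum_{pq}E_{pq}E_{qp}h'_{pq}\le0$. Because $\dot B_{pq}^2=(E^T-E)_{pq}^2+4E_{pq}E_{qp}$, Eq.~\eqref{e.ward} yields
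\begin{equation}
\sinh^2\!a\sum_{pq}\dot B_{pq}^2h'_{pq}\le\sum_{pq}\hat N_{pq}^2(\lambda_p-\lambda_q)^2h'_{pq}.
\label{e.bdot}
\end{equation}
Moreover,
\begin{align*}
(\lambda_p-\lambda_q)^2h'_{pq}&=(\lambda_p-\lambda_q)(\lambda_p^{k-1}-\lambda_q^{k-1})\\
&\le(\lambda_p+\lambda_q)h_{pq}.
\end{align*}
By Eq.~\eqref{e.dx}, the right-hand side of Eq.~\eqref{e.bdot} is thus at most $2\,\partial_xN_k$. Inserting this into Eq.~\eqref{e.cs} proves the lemma. $\square$

\medskip
\noindent\emph{Proof of Theorem 1.} As $a\to\infty$, the matrix $e^{a(X-M)}$ tends to the projector onto the state $|+\rangle$ with $X=M$, which lies in the physical space. Hence $N_k(a,x)$ tends, locally uniformly in $x$, to
\[
N_*(x)=\langle+|NK|+\rangle/\langle+|K|+\rangle ,
\]
which does not depend on $k$.

Let $s=\ln\coth(a/2)$, so that $ds/da=-1/\sinh a$ and $s=0$ at $a=\infty$. Lemma 2 reads $|\partial_sN_k|\le2\,\partial_xN_k$. Thus $N_k$ is monotone along the lines $x\pm2s={\rm const}$, and
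\[
N_*(x-2s)\le N_k(a,x)\le N_*(x+2s).
\]
For any $k,k'\ge2$ it follows that
\begin{equation}
N_k(a,x)\le N_{k'}(a,x+4s).
\label{e.kk}
\end{equation}

It remains to remove the pulses. Since $\|X\|=M$, we have $|F_k(a,x)-F_k(0,x)|\le aM$. Integrating Eq.~\eqref{e.kk} over $[x,x+1]$ and using convexity in $x$, we obtain
\begin{align*}
N_k(0,x)&\le F_k(0,x+1)-F_k(0,x)\\
&\le F_{k'}(0,x+4s+1)-F_{k'}(0,x+4s)+4aM\\
&\le N_{k'}(0,x+4s+1)+4aM .
\end{align*}
Choose $a=\eta/8$. Then $4aM\le\eta V$ and $s\le\ln(1+2/a)\le\ln(17/\eta)$. The shift in $\mu$ is $2T(1+4s)<8T\ln(22/\eta)$. Taking $k=2$ and $k'\to\infty$ gives the upper bound in Eq.~\eqref{e.main}. Taking $k'=2$ and $k\to\infty$ gives the lower bound. $\square$

\section{Consequences for the density criterion}

In this section $n$ is the disorder-averaged density in the thermodynamic limit, and $f\simeq g$ means $f/g\to1$.

\subsection{Density along the critical line}

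Let the superfluid lie at $\delta=\mu-\mu_c>0$. At an upper critical field the signs of $\delta$ and $n-n_c$ are both reversed. We compare the excess density on the critical line with that in the ground state:
\begin{align*}
\rho(\delta)&=n\big(\mu_c+\delta,T_c(\delta)\big)-n_c ,\\
\rho_0(\delta)&=n(\mu_c+\delta,0)-n_c .
\end{align*}

\noindent{\bf Corollary 1.} \emph{In either model, suppose that $T_c=O(\delta^\phi)$ with $\phi>1$. Then, for any $C,y>0$,}
\begin{equation}
\rho(\delta)\simeq C\delta^y\quad\Longleftrightarrow\quad\rho_0(\delta)\simeq C\delta^y .
\label{e.equiv}
\end{equation}

\noindent\emph{Proof.} Take $T=T_c(\delta)$ and $\eta=\delta^{y+1}$ in Theorem 1. Then $w=O[\delta^\phi\ln(1/\delta)]=o(\delta)$. For any fixed $0<c<1$ and all small $\delta$,
\[
\rho_0\big((1-c)\delta\big)-\delta^{y+1}\le\rho(\delta)\le\rho_0\big((1+c)\delta\big)+\delta^{y+1}.
\]
Divide by $\delta^y$, let $\delta\to0$, and then let $c\to0$. This shows that $\rho/\delta^y$ and $\rho_0/\delta^y$ have the same upper and lower limits. $\square$

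\medskip
The parameter of the density criterion is therefore $\epsilon_n\simeq C\delta^y/n_c$, where $C$ and $y$ are properties of the ground state. Neither $\phi$ nor the amplitude of $T_c$ enters. To leading order the criterion selects the same interval of $\mu$ whether $\phi$ is $1.1$ or $2.7$.

The exponent of the density does carry information. Suppose that $T_c\simeq A\delta^\phi$ with $\phi>1$, and that $\rho\simeq A'T_c^{x_m}$. Then the ground-state density has the exponent
\begin{equation}
y=x_m\phi .
\end{equation}
Let $\kappa_c=\lim_{\delta\to0^+}\rho_0(\delta)/\delta$ be the $T=0$ compressibility at the QCP. We obtain
\begin{equation}
x_m\phi=1\qquad\text{if }0<\kappa_c<\infty ,
\label{e.test}
\end{equation}
while $x_m\phi<1$ if $\kappa_c=\infty$. In particular, \emph{$\phi$ and $x_m$ cannot both exceed one unless $\kappa_c=0$.}

\subsection{Application to the results for Br-DTN}

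YZR report both exponents on the same critical lines of a model of the form \eqref{e.spin}. Combining their errors in quadrature gives:
\begin{center}
\begin{tabular}{c|ccc}
 & $\phi$ & $x_m$ & $x_m\phi$\\ \hline
$H_{c1}$ & 1.1(1) & 1.8(1) & 2.0(2)\\
$H_{c2}$ & 1.2(1) & 1.5(1) & 1.8(2)
\end{tabular}
\end{center}
The error on $\phi$ at $H_{c1}$ is taken from Ref.~\onlinecite{PRB}. Both products violate Eq.~\eqref{e.test}, although the data reach $\epsilon_n<10\%$ at $H_{c1}$ and $\epsilon_n<1\%$ at $H_{c2}$. For $\phi>1$ only two possibilities remain.

\begin{itemize}
\item The fitted laws do not both persist down to the QCP. If $0<\kappa_c<\infty$, then $x_m$ must cross over to $1/\phi$, which is about $0.9$ for $\phi=1.1$ and $0.37$ for $\phi=2.7$.

\item The fitted laws are asymptotic. Then the ground-state magnetization obeys $|m-m_c|\sim|H-H_c|^y$ with $y=2.0(2)$ and $1.8(2)$, and $\kappa_c=0$ at both fields.
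\end{itemize}

The second possibility contradicts the conventional $T=0$ theory. There $\kappa\sim\delta^{\nu(d-z)}$ \cite{Fisher}, which stays nonzero for the value $z=3$ found in Ref.~\onlinecite{PRB}. The proposal of YZR combines the fitted finite-temperature laws with a conventional ground state, and Corollary 1 excludes this combination. The argument needs no information on the specific heat, which the measurements of Ref.~\onlinecite{PRB} could not isolate at $H_{c2}$.

The test has limits. It does not tell whether the fitted $\phi$ drifts together with $x_m$. It does not cover an asymptotic exponent $\phi\le1$. It is also only a necessary condition: the protocol-(1) density of Yao et al. is close to linear in $\mu$, and passes it.

\subsection{Fixed versus variable density}

YZR left open how to reconcile the results at fixed and at variable density. Constraints can change critical exponents \cite{Fisher68}. Here the chemical potential at fixed density depends on $T$, and this drift could dominate the distance from the QCP. For hardcore bosons we can exclude such an effect without any assumption on $\kappa_c$. We need a quantitative form of the rare-region argument of Refs.~\onlinecite{Fisher,Pollet}.

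\medskip
\noindent{\bf Lemma 3.} \emph{Consider the model \eqref{e.hc} on the cubic lattice, in a compact part of the region $\Delta>6t$, $|\mu|<\Delta+6t$. There is a constant $C$ such that, for all small $\omega>0$,}
\begin{equation}
n(\mu+\omega,0)-n(\mu-\omega,0)\ge e^{-C\ln^4(1/\omega)} .
\label{e.rare}
\end{equation}

For $|\mu|>\Delta+6t$ the ground state is empty or full. Yao et al. work at $\Delta/t=16$ and $\Delta/t\approx25$.

\medskip
\noindent\emph{Proof.} By particle-hole symmetry we may take $\mu\le0$. Put $\Gamma=(\Delta-6t)/2$, and fix $\ell$ such that $\mu+\Delta+6t\cos[\pi/(\ell+1)]>0$. Tile the lattice with cells of side $\Lambda=\ell+4R$. Each cell contains a concentric inner cube of side $\ell+2R$ and a concentric well of side $\ell$.

Consider the reference potential equal to $\mu'$ in the well and to $\mu-\Delta$ in the rest of the cell. Let $e$ be the lowest one-particle level of the isolated inner cube. We have $e\ge2\Gamma$ for $\mu'=\mu-\Delta$, and $e<0$ for $\mu'=\mu+\Delta$. We can therefore choose $\mu'$ so that $e=\omega/4$.

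Call a cell good if all its $\mu_j$ lie within $\omega/4$ of the reference values. This has probability at least $(\omega/8\Delta)^{\Lambda^3}$. In a good cell $0\le e\le\omega/2$, and $\mu_j\le-6t-\Gamma$ outside the well. The hardcore Hamiltonian is a restriction of the free-boson one, so $e\ge0$ makes the vacuum a ground state of the inner cube. Its ground energy thus equals $0$ at $\mu$, is at most $0$ at $\mu-\omega$, and is at most $-\omega/2$ at $\mu+\omega$.

We now detach the good inner cubes. In a ground state of the whole sample,
\[
0\le\langle b_j^\dagger[{\cal H},b_j]\rangle=\mu_j\langle n_j\rangle+t\sum_{l\sim j}\langle b_j^\dagger b_l\rangle .
\]
By the Cauchy-Schwarz inequality, at every site of a good cell outside its well,
\[
\langle n_j\rangle^{1/2}\le q\max_{l\sim j}\langle n_l\rangle^{1/2},\qquad q=\frac{6t}{6t+\Gamma}.
\]
Iteration gives $\langle n_j\rangle\le q^{2R}$ at both ends of each bond leaving the inner cube. Removing these bonds raises the ground energy at $\mu$ by at most $12t\Lambda^2q^{2R}$ per good cell. We make this smaller than $\omega/8$ with $R=O[\ln(1/\omega)]$. At $\mu\pm\omega$ the removal cannot lower the ground energy, because a state with definite particle numbers in the pieces has no hopping energy on the removed bonds.

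The ground energy of the rest of the lattice is concave in $\mu$. Hence $V[p(\mu+\omega,0)+p(\mu-\omega,0)-2p(\mu,0)]$ is at least $\omega/2-2\omega/8=\omega/4$ times the number of good cells. By convexity, the left-hand side of Eq.~\eqref{e.rare} is at least $(\omega/8\Delta)^{\Lambda^3}/4\Lambda^3$, which proves the claim. $\square$

\medskip
Given $(\mu,\Delta,T)$, let $\mu_0$ be the chemical potential at which the ground state has the same density. Let $\delta_\mu$ and $\delta_n$ be the distances of $(\mu,\Delta)$ and $(\mu_0,\Delta)$ from the $T=0$ phase boundary. These are the control parameters at given chemical potential and at given density, respectively.

\medskip
\noindent{\bf Corollary 2.} \emph{In the region of Lemma 3,}
\begin{equation}
|\mu-\mu_0|=O[T\ln^4(1/T)]\qquad(T\to0).
\label{e.drift}
\end{equation}
\emph{Consequently, along any path on the critical surface that ends at a QCP in this region, and for any $\phi>1$, one has $T_c\simeq A\delta_\mu^\phi$ if and only if $T_c\simeq A\delta_n^\phi$.}

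\medskip
\noindent\emph{Proof.} Take $\eta=\frac12e^{-C\ln^4(1/T)}$ in Theorem 1, so that $w=O[T\ln^4(1/T)]$. By Lemma 3 with $\omega=T$,
\[
n(\mu,T)\le n(\mu+w,0)+\eta<n(\mu+w+2T,0).
\]
Thus $\mu_0\le\mu+w+2T$, and likewise $\mu_0\ge\mu-w-2T$. Finally, $|\delta_\mu-\delta_n|\le|\mu-\mu_0|=o(T_c^{1/\phi})$. $\square$

\medskip
The same proof applies to the magnets wherever their ground state obeys Eq.~\eqref{e.rare}, for instance when its susceptibility is bounded away from zero.

Suppose that protocol (1) gives an exponent $\phi>1$ uniformly along a smooth piece of the phase boundary. A fixed-density scan then gives the same exponent, provided the $T=0$ line of constant density crosses that piece transversally. The constraint itself therefore cannot turn $1.1$ into $2.7$. If both values were asymptotic, the cause would have to lie in the half-filled critical point, which YZR singled out as special.

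\section{Finite-size analysis for hardcore bosons}

\subsection{A sharp bound on the pressure}

For hardcore bosons the comparison with the ground state can be made with optimal constants.

\medskip
\noindent{\bf Theorem 2.} \emph{For the Hamiltonian \eqref{e.hc}, on any finite graph and in any potential,}
\begin{equation}
p(\mu,T)\le\int\frac{p(\mu+\omega,0)\,d\omega}{4T\cosh^2(\omega/2T)} .
\label{e.fermi}
\end{equation}

The kernel is minus the derivative of the Fermi function. The right-hand side is thus the pressure of free fermions with the same ground-state equation of state. Equality holds on any open chain, by the Jordan-Wigner transformation.

\medskip
\noindent\emph{Proof.} Let $G=e^{-{\cal H}/T}$. We first show that
\begin{equation}
|\Tr(i^NG)|^2\le\Tr G^2 .
\label{e.twist}
\end{equation}
We use the loops formed by two copies of the world lines. They are the double-dimer loops of the known dimer representation of this model \cite{BG,HLRU}.

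Replace $G$ by a Trotter product of one-site and bond factors with step $\theta$. Both sides of Eq.~\eqref{e.twist} are traces over two copies of the system. At the end of the time interval, the left-hand side has an insertion $i^{N-N'}$, while on the right-hand side the copies are exchanged.

Fix the total occupation, $0$, $1$ or $2$, of every time segment. Label each singly occupied segment by the copy $c=1,2$ that holds the particle. Orient it forward in time for $c=1$ and backward for $c=2$. Particle conservation makes these arrows divergence free, and each factor has zero, two or four singly occupied legs. With two such legs, both orientations have the same weight, by symmetry between the copies. With four, the weight of $(c_1,c_2)\to(c_1',c_2')$ is
\[
\delta_{c_1c_1'}\delta_{c_2c_2'}+\sinh^2(\theta t)\,(1-\delta_{c_1c_2})(1-\delta_{c_1'c_2'}),
\]
because $\cosh^2=1+\sinh^2$. This is a positive combination of two pairings of the legs.

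Both traces are therefore sums over the same configurations of unoriented loops, with the same nonnegative weights, times one factor per loop. Let $\ell$ be the winding number of a loop in time. On the left, its two orientations contribute $2\cos(\pi\ell/2)$. On the right, the orientation flips at each passage through the exchange. The number of passages has the parity of $\ell$, so the factor is $1+(-1)^\ell=|2\cos(\pi\ell/2)|$. The triangle inequality and the limit $\theta\to0$ give Eq.~\eqref{e.twist}.

Now continue $\mu$ to complex values. The partition function is a polynomial in $e^{\mu/T}$. Hence ${\rm Re}\,p(\mu,T)$ is subharmonic and grows at most linearly with $|{\rm Re}\,\mu|$. For real $\mu$, Eq.~\eqref{e.twist} states that
\[
{\rm Re}\,p(\mu\pm i\pi T/2,\,T)\le p(\mu,T/2).
\]
A subharmonic function of this growth is bounded by the Poisson integral of its boundary values. For the strip $|{\rm Im}\,\mu|<\pi T/2$ this gives
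\begin{equation}
p(\mu,T)\le\int\frac{p(\mu+\omega,T/2)\,d\omega}{\pi T\cosh(\omega/T)} .
\end{equation}
The kernel has Fourier transform $1/\cosh(\pi Tq/2)$. Iterating with $T/2,T/4,\dots$ produces a probability kernel with transform
\[
\prod_{j\ge1}\frac1{\cosh(\pi Tq/2^j)}=\frac{\pi Tq}{\sinh\pi Tq},
\]
which is the kernel of Eq.~\eqref{e.fermi}. We may pass to the limit because $p(\cdot,T/2^j)$ converges uniformly to the Lipschitz function $p(\cdot,0)$, and the variances of the kernels are summable. $\square$

\subsection{Estimates of $T_c$ on lattices of fixed size}

Let $\kappa_V(\mu)$ be the disorder-averaged $T=0$ compressibility of a lattice with $V$ sites. It is at most $V/2\Delta$, since a shift of $\mu$ by $\omega$ changes the disorder distribution by at most $V|\omega|/2\Delta$ in total variation. Averaging Eq.~\eqref{e.fermi} and integrating twice by parts gives
\begin{align}
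\overline{p(\mu,T)-p(\mu,0)}&\le T\!\int\! d\omega\,\kappa_V(\mu+\omega)\ln(1+e^{-|\omega|/T})\nonumber\\
&\equiv\frac{\pi^2}{6}\,\tilde\kappa\,T^2 ,
\end{align}
where $\tilde\kappa$ is a normalized average of $\kappa_V$ over a window of width $\sim T$.

The Gibbs weight $P_0$ of the ground states satisfies $1-P_0\le-\ln P_0\le V[p(\mu,T)-p(\mu,0)]/T$. Therefore every observable $O$ obeys
\begin{equation}
\big|\overline{\langle O\rangle_T}-\overline{\langle O\rangle_0}\big|\le\frac{\pi^2}{3}\,\|O\|\,\tilde\kappa VT .
\label{e.frozen}
\end{equation}
Equal-time observables can thus show a thermal transition only if $\tilde\kappa VT$ is at least of order one. The bound covers all excitations, including those that conserve $N$.

Suppose that $T_c$ is located as a zero of a smooth function $Y(\mu,T)$ of such averages on fixed lattices. An example is the difference of the ratios $\xi/L$ for two sizes, with the correlation length $\xi$ taken from the averaged structure factor. Let $Y(\mu,0)$ have a simple zero at $\mu^*$. By Eq.~\eqref{e.frozen}, $Y(\mu,T)=Y(\mu,0)+O(T)$. At small $T$ there are then zeros near $\mu^*$, and all of them satisfy $|\mu-\mu^*|=O(T)$.

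The estimated line therefore ends at $\mu^*$ with an apparent exponent of \emph{at most one}, whatever the true value of $\phi$. Its agreement with a $T=0$ crossing on the same lattices is automatic, and does not confirm the fitted exponent.

We have proved Eq.~\eqref{e.frozen} only for hardcore bosons, so for Br-DTN it is an indication. There the value $m_c\approx7\times10^{-4}$ quoted by YZR at $H_{c1}$ amounts to about four bosons on their $18^3$ lattice. The whole range $\epsilon_n<10\%$ corresponds to fewer than half an added boson per sample on average.

\section{Conclusions}

We have shown that, in both models at the center of the debate on $\phi$, the ground state fixes the density curve at low temperature to within $T$ times a logarithm. For every $\phi>1$, the density criterion is then a statement about the ground state, and cannot certify a fitted exponent. For hardcore bosons, controlling the density leaves such an exponent unchanged. These results turn the numerical objection of YZR into exact statements.

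The same inequality excludes the interpretation that YZR proposed. At a compressible QCP with $\phi>1$ one must have $x_m\phi=1$, whereas their data give a product close to two. Either a crossover lies below the simulated temperatures, or the departure from conventional scaling extends to $T=0$ and the critical compressibility vanishes. A calculation of the ground-state magnetization curve near $H_{c1}$ and $H_{c2}$ could distinguish these cases without locating any $T_c$. The asymptotic value of $\phi$ remains to be determined.

\end{document}
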